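# The optimal bound for the weight of pseudo-open images

Claude

*Autonomous unpublished manuscript*

**Abstract.** Juhász, Soukup and Szentmiklóssy proved that every crowded Tychonov space $X$ has a crowded Tychonov pseudo-open image of weight at most $2^{<\widehat c(X)}$. They showed that this is sharp for ccc spaces under Martin's axiom, and asked for a ZFC example. We prove in ZFC that their bound is optimal for every value of $\widehat c(X)$. For each infinite cardinal $\lambda$ we construct a crowded compact space of cellularity at most $\lambda$ all of whose crowded Hausdorff pseudo-open images have $\pi$-weight $2^\lambda$.

## 1. Introduction

All spaces are Hausdorff and all maps are continuous. A nonempty space is *crowded* if it has no isolated points. A surjection $f:X\to Y$ is *pseudo-open* if preimages of nowhere dense sets are nowhere dense. For compact $X$, this says that the image of every nonempty open set has nonempty interior.

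We write $w$, $\pi$ and $c$ for weight, $\pi$-weight and cellularity. The cardinal $\widehat c(X)$ is the least $\kappa$ such that $X$ has no family of $\kappa$ disjoint nonempty open sets. For infinite $X$ it is regular and uncountable. For a crowded Tychonov space $X$ put
$$\operatorname{po}(X)=\min\{w(Y):Y\text{ is a crowded Tychonov pseudo-open image of }X\}.$$

### Previous results

Juhász, Soukup and Szentmiklóssy [JSS, Theorem B] proved that
$$\operatorname{po}(X)\le 2^{<\widehat c(X)}.\tag{1}$$
They also obtained three lower bounds.

* In ZFC there is a ccc space with no separable crowded pseudo-open image, so with $\operatorname{po}(X)\ge\omega_1$.
* Under Martin's axiom the same space has $\operatorname{po}(X)=\mathfrak c$.
* A crowded $\kappa$-Suslin line, if one exists, has $\operatorname{po}(X)\ge\kappa=\widehat c(X)$.

They asked [JSS, §4] whether there is in ZFC a ccc Tychonov space all of whose crowded pseudo-open images have weight at least $\mathfrak c$. I know of no later improvement of these bounds.

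There are related results on regular subalgebras. Błaszczyk and Shelah [BS] showed that a complete atomless $\sigma$-centered algebra with no countable atomless regular subalgebra exists exactly when there is a nowhere dense ultrafilter. Cox and Lücke [CL] showed that a regular uncountable $\kappa$ is weakly compact exactly when every $\kappa$-cc poset has stationarily many regular suborders of size less than $\kappa$.

### New results

Both theorems are proved in ZFC.

**Theorem 1.** *For every infinite cardinal $\lambda$ there is a crowded zero-dimensional compact space $X$ with $c(X)\le\lambda$ such that every crowded Hausdorff pseudo-open image $Y$ of $X$ satisfies*
$$\pi(Y)=w(Y)=2^\lambda .$$

The case $\lambda=\omega$ answers the question of [JSS]. By Stone duality, there is an atomless $\lambda^+$-cc Boolean algebra all of whose atomless regular subalgebras have density $2^\lambda$.

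**Theorem 2.** *For every regular uncountable cardinal $\kappa$,*
$$\sup\{\operatorname{po}(X):X\text{ crowded Tychonov},\ \widehat c(X)=\kappa\}=2^{<\kappa}.$$
*The supremum is attained by a compact space if $2^{<\kappa}=2^\lambda$ for some $\lambda<\kappa$, in particular if $\kappa$ is a successor. If $\kappa$ is weakly compact it is not attained, so that (1) is then strict.*

We do not decide whether the supremum is attained at the remaining weakly inaccessible cardinals.

### Method

The spaces are families of subsets of the ordinal $2^\lambda$, in which each coordinate, when present, imposes a closed constraint. We first show that a pseudo-open image must have weight greater than $\lambda$. This yields a long $\Delta$-system of finite sets of a fixed size on which the map depends. From it we obtain $2^\lambda$ closed subsets of the image with nonempty interior, such that each nonempty open set lies in few of them.

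Sections 2 and 3 contain the common tools, and Section 4 treats $\lambda=\omega$. Sections 5 and 6 treat uncountable $\lambda$, and Section 7 proves Theorem 2.

We use several classical ideas: free sets for set mappings of bounded order type [ES], transversals of ladders as in the theory of almost disjoint refinements [BDS], coding functions by their finite restrictions [EK], and the Milner–Rado decomposition [MR].

## 2. The framework

Ordinal powers are written $\alpha^{(m)}$ and $\alpha^{(\omega)}$. Sums and products of order types are ordinal operations. If $\eta$ is additively indecomposable, then a finite union of sets of ordinals of order type $<\eta$ has order type $<\eta$. This applies to $\eta=\alpha\cdot\omega$ and $\eta=\alpha^{(\omega)}$ for infinite $\alpha$.

For a finite set $t$ of ordinals, $t(l)$ is its $l$-th element. A sequence $(t_\alpha)$ of disjoint $n$-element sets is *increasing* if $\alpha\mapsto t_\alpha(l)$ is increasing for each $l<n$. For regular uncountable $\kappa$, every $\kappa$-sequence of disjoint finite sets of ordinals has an increasing subsequence of length $\kappa$.

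### The ideals

Fix an infinite cardinal $\lambda$, and let $I$ be the initial ordinal $2^\lambda$. Thus $\operatorname{cf}I>\lambda$. The set of *colours* is $\{0\}$ if $\lambda=\omega$, and is $\lambda$ otherwise. For each colour $\beta$ choose a regular cardinal $\mu_\beta$ as follows.

* If $\lambda=\omega$, let $\mu_0=\omega$.
* If $\lambda$ is an uncountable limit cardinal, let $\mu_\beta=|\omega+\beta|^+$.
* If $\lambda=\mu^+$ with $\mu$ regular, let $\mu_\beta=\mu$.
* If $\lambda=\mu^+$ with $\mu$ singular, let $(\mu_\beta)_{\beta<\lambda}$ list the regular cardinals in $[\operatorname{cf}\mu,\mu)$, each $\lambda$ times.

Define ordinals recursively by
$$\sigma_\beta=\mu_\beta+\sum_{\gamma<\beta}\rho_\gamma\cdot\mu_\gamma,\qquad \rho_\beta=\sigma_\beta^{(\omega)}.$$
Then $\beta\le\sigma_\beta$ and $|\rho_\beta\cdot\mu_\beta|=|\sigma_\beta|$. If $\lambda=\omega$, then $\sigma_0=\omega$. If $\lambda>\omega$, then $|\sigma_\beta|<\lambda$: by induction, $|\sigma_\beta|\le\mu_\beta$ in the limit case and $|\sigma_\beta|\le\mu$ in the successor case.

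For each limit ordinal $\delta<I$, fix a continuous increasing cofinal sequence $(\delta_\iota)_{\iota<\operatorname{cf}\delta}$ in $\delta$ with $\delta_0=0$. Call the intervals $[\delta_\iota,\delta_{\iota+1})$ the *$\delta$-cells*.

A set $T$ is *$\beta$-thin* if there is $\delta<I$ of cofinality $\mu_\beta$ such that $T\subseteq\delta$ and $T$ meets each $\delta$-cell in order type at most $\rho_\beta$. Let $\mathcal J_\beta$ be the ideal of finite unions of $\beta$-thin sets. It has the following properties.

* **(J1)** Every subset of $I$ of order type at most $\rho_\beta$ belongs to $\mathcal J_\beta$, because it is bounded in $I$.
* **(J2)** Every member of $\mathcal J_\beta$ has order type less than $\rho_\beta\cdot\mu_\beta\cdot\omega$, and so has size at most $|\sigma_\beta|$.
* **(J3)** If $\gamma<\beta$ then $\mathcal J_\gamma\subseteq\mathcal J_\beta$, because $\rho_\gamma\cdot\mu_\gamma\cdot\omega\le\rho_\beta$.

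### The spaces

Identify $\mathcal P(I)$ with the Cantor cube $\{0,1\}^I$. Suppose that each $i\in I$ has a colour $\operatorname{col}(i)$. We use the convention $\max\emptyset=0$.

Call $K\subseteq\mathcal P(I)$ *admissible* if it is topologically closed, is closed under subsets, and has the following property. For each finite set $E$ of colours and each $m<\omega$ there is $N(E,m)\in\mathcal J_{\max E}$ such that:

> **(L)** If $x\in K$, $\operatorname{col}[x]=E$, $\operatorname{col}[x']\subseteq E$, $|x'|\le m$ and $x'\cap N(E,m)\subseteq x$, then $x'\in K$.

Given admissible sets $K_i$ for $i\in I$, with associated sets $N_i(E,m)$, put
$$X=\{x\subseteq I:x\in K_i\text{ for every }i\in x\}.\tag{2}$$
This is a zero-dimensional compact space of weight at most $2^\lambda$. Its Hausdorff images therefore also have weight at most $2^\lambda$. It is closed under subsets, so its finite members are dense. A clopen base consists of the sets
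$$[p,u]=\{x\in X:p\subseteq x,\ x\cap u=\emptyset\},$$
where $p\in X$ and $u\subseteq I\setminus p$ are finite. For a colour $\beta$ let
$$X_\beta=\{x\in X:\operatorname{col}[x]\subseteq\beta+1\}.$$

**Lemma 2.1.** *We have $c(X_\beta)\le|\sigma_\beta|$ for every $\beta$, and $c(X)\le\lambda$.*

*Proof.* Let $\kappa=|\sigma_\beta|^+$, and consider basic sets $[p_\alpha,u_\alpha]$ with $p_\alpha\in X_\beta$, for $\alpha<\kappa$. After thinning out we may assume that:

* $\operatorname{col}[p_\alpha]=E$ and $|p_\alpha|=m$ are constant;
* the sets $p_\alpha\cup u_\alpha$ form a $\Delta$-system with root $r$, and $p_\alpha\cap r$ is constant;
* the sets $a_\alpha=(p_\alpha\cup u_\alpha)\setminus r$ form an increasing sequence.

Put $M_\alpha=\bigcup_{i\in p_\alpha}N_i(E,2m)\in\mathcal J_\beta$ and $G(\alpha)=\{\alpha':a_{\alpha'}\cap M_\alpha\ne\emptyset\}$. By (J2), each $G(\alpha)$ has order type less than $\eta=\rho_\beta\cdot\mu_\beta\cdot\omega<\kappa$.

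Choose $\alpha\in[\eta,\kappa)$ outside $\bigcup_{\alpha'<\eta}G(\alpha')$, and then $\alpha'<\eta$ outside $G(\alpha)$. The set $x'=p_\alpha\cup p_{\alpha'}$ satisfies $x'\cap M_\alpha\subseteq p_\alpha$ and $x'\cap M_{\alpha'}\subseteq p_{\alpha'}$. By (L), $x'\in X_\beta$. It lies in both $[p_\alpha,u_\alpha]$ and $[p_{\alpha'},u_{\alpha'}]$.

For the second assertion, among any $\lambda^+$ basic sets $[p,u]$ there are $\lambda^+$ whose $p$ lies in a single $X_\beta$. ∎

## 3. What large weight provides

In this section $X$ is as in (2), $C=[p_0,u_0]$ is a basic clopen set, and $f:C\to Y$ is a pseudo-open surjection. By Lemma 2.1, $c(Y)\le\lambda$. Put
$$Y_\beta=f[C\cap X_\beta],\qquad F(S)=f[\{x\in C:x\cap S=\emptyset\}]\quad(S\subseteq I).$$
Say that $S$ *cuts* a set $W\subseteq Y$ if $W\not\subseteq F(S)$. If $S$ cuts $W$, then so does every superset of $S$.

Let $\kappa>\lambda$ be regular. A *$\kappa$-system* consists of a nonempty open set $V\subseteq Y$, called its *domain*, a finite set $r\supseteq p_0$, and a sequence $(t_\alpha)_{\alpha<\kappa}$ satisfying (S1) and (S2) below. Here a set $z\subseteq r\cup t_\alpha$ is called *$\alpha$-good* if $f(x)\notin F(t_\alpha)$ for every $x\in C$ with $x\cap(r\cup t_\alpha)=z$.

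* **(S1)** The $t_\alpha$ form an increasing sequence of disjoint $n$-element subsets of $I\setminus r$, for some $n\ge1$, and all have the same set of colours.
* **(S2)** For every finite $q\in f^{-1}[V]$ there are $\kappa$ many $\alpha$ with the following property: for some $y\subseteq t_\alpha$, we have $q\cup y\in X$ and $(q\cap r)\cup y$ is $\alpha$-good.

For $D\subseteq\kappa$ write $t[D]=\bigcup_{\alpha\in D}t_\alpha$.

**Lemma 3.1.** *Let $\kappa>\lambda$ be regular, and let $V_0\subseteq Y$ be open with $w(\overline{V_0})\ge\kappa$. Then there is a $\kappa$-system whose domain is contained in $V_0$.*

*Proof.* The Banach space of continuous real functions on $\overline{V_0}$ has density at least $\kappa$. It therefore has an $\varepsilon$-separated subset of size $\kappa$ for some $\varepsilon>0$. By rescaling and extending, we obtain continuous $g_\alpha:Y\to\mathbb R$, for $\alpha<\kappa$, such that $\sup_{V_0}|g_\alpha-g_{\alpha'}|>5$ whenever $\alpha\ne\alpha'$.

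Choose finite $s_\alpha\supseteq p_0$ such that $|g_\alpha f(x)-g_\alpha f(x')|<1$ whenever $x,x'\in C$ agree on $s_\alpha$. We may assume that the $s_\alpha$ form a $\Delta$-system with root $r$. We may also assume that $|g_\alpha f(p)-g_{\alpha'}f(p)|<1$ for all $\alpha,\alpha'$ and all $p\in C$ with $p\subseteq r$.

Split the indices into $\kappa$ disjoint pairs $\{\alpha',\alpha''\}$, indexed by $\alpha<\kappa$, and put
$$h_\alpha=g_{\alpha'}-g_{\alpha''},\qquad t_\alpha=(s_{\alpha'}\cup s_{\alpha''})\setminus r,\qquad W_\alpha=\{v\in V_0:|h_\alpha(v)|>5\}.$$
Each $W_\alpha$ is nonempty and open. Comparing $x$ with $x\cap r$ shows that $|h_\alpha|<3$ on $F(t_\alpha)$. In particular $t_\alpha\ne\emptyset$. Also, the values of $h_\alpha f$ at two points that agree on $r\cup t_\alpha$ differ by less than $2$. Hence
$$f(x)\in W_\alpha\ \Longrightarrow\ x\cap(r\cup t_\alpha)\text{ is $\alpha$-good}.\tag{3}$$
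Thin out so that (S1) holds.

There is a nonempty open $V\subseteq V_0$ each of whose nonempty open subsets meets $\kappa$ many $W_\alpha$. Otherwise, take a maximal disjoint family of nonempty open subsets of $V_0$, each meeting fewer than $\kappa$ of the $W_\alpha$. Its union is dense in $V_0$, so it meets every $W_\alpha$. This is impossible, since the family has size at most $\lambda$ and $\kappa$ is regular.

Let $q\in f^{-1}[V]$ be finite. The set
$$U=\{x\in f^{-1}[V]:q\subseteq x,\ x\cap r=q\cap r\}$$
is nonempty and open. Its image has nonempty interior, so it meets $\kappa$ many $W_\alpha$. For each such $\alpha$, take $x\in U$ with $f(x)\in W_\alpha$ and put $y=x\cap t_\alpha$. Then $q\cup y\subseteq x$, so $q\cup y\in X$. By (3), $(q\cap r)\cup y$ is $\alpha$-good. This proves (S2). ∎

For the next two lemmas, fix a $\kappa$-system and a colour $\beta\ge\max\operatorname{col}[t_0]$. Let $\mathcal O_\beta$ be the family of open subsets of $V$ that meet $Y_\beta$.

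**Lemma 3.2 (Blocks).** *There are sets $J(W,\beta)\in\mathcal J_\beta$, for $W\in\mathcal O_\beta$, with the following property. Let $\alpha_0<\kappa$, and let $\sigma$ be an ordinal with $|\sigma_\beta|\le|\sigma|\le\lambda$. Then there is $D\subseteq\kappa\setminus\alpha_0$ of order type $\sigma^{(\omega)}$ such that, for every $W\in\mathcal O_\beta$, either $t[D]$ cuts $W$ or*
$$\{\alpha\in D:t_\alpha\cap J(W,\beta)\ne\emptyset\}$$
*has order type $\sigma^{(\omega)}$.*

We call such a set $D$ a *$\beta$-block*.

*Proof.* For $W\in\mathcal O_\beta$ choose a basic set $[q,u]\subseteq f^{-1}[W]$ with $q\in X_\beta$. Choose a finite $E_W\subseteq\beta+1$ such that $\kappa$ many $\alpha$ have a witness $y$ in (S2) with $\operatorname{col}[q\cup y]=E_W$. In particular there is $x_0\in X$ with $q\subseteq x_0$ and $\operatorname{col}[x_0]=E_W$. Put
$$J(W,\beta)=q\cup u\cup\bigcup_{i\in q}N_i(E_W,|q|+n).$$

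For finite $p\subseteq I$ and finite $E\subseteq\beta+1$, let $A(p,E)$ be the set of $\alpha<\kappa$ for which there are $y\subseteq t_\alpha$ and $x\in X$ such that
$$(p\cap r)\cup y\text{ is $\alpha$-good},\qquad p\cup y\subseteq x,\qquad \operatorname{col}[x]=E.\tag{4}$$

We build $D$ in $\omega$ steps, together with increasing sets $Z_m\subseteq I$ of size at most $|\sigma|$. Start with $Z_0=r$.

At step $m$, list the set $\kappa$ and all sets $A(p,E)$ of size $\kappa$ with $p\subseteq Z_m$, in order type at most $\sigma$. From each listed set in turn, add to $D$ a subset of order type $\sigma^{(m)}$ lying above $\alpha_0$ and above all earlier choices. Then obtain $Z_{m+1}$ by adding to $Z_m$ all the sets $N_i(E,k)$, where $i\in t_\alpha$ for an $\alpha$ chosen so far, $E\subseteq\beta+1$ is finite, and $k<\omega$. By (J2), $|Z_{m+1}|\le|\sigma|$.

Step $m$ contributes an order type between $\sigma^{(m)}$ and $\sigma^{(m+1)}$. Hence $D$ has order type $\sigma^{(\omega)}$. Put $Z=\bigcup_mZ_m$.

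Now fix $W$, with its $q,u,x_0$ and $E=E_W$, and let $p=q\cap Z$. Then $p\cap r=q\cap r$, so $|A(p,E)|=\kappa$. This set was listed at all sufficiently late steps, so $D\cap A(p,E)$ has order type $\sigma^{(\omega)}$. It remains to show that $t_\alpha$ cuts $W$ whenever $\alpha\in D\cap A(p,E)$ and $t_\alpha\cap J(W,\beta)=\emptyset$.

Take $y$ and $x$ as in (4), and put $x'=q\cup y$. Then $\operatorname{col}[x']\subseteq E$ and $|x'|\le|q|+n$.

* If $i\in q$, then $x'\cap N_i(E,|q|+n)\subseteq q\subseteq x_0$, and $x_0\in K_i$.
* If $i\in y$, then $N_i(E,|q|+n)\subseteq Z$. Hence $x'\cap N_i(E,|q|+n)\subseteq p\cup y\subseteq x$, and $x\in K_i$.

By (L), $x'\in X$, and so $x'\in[q,u]$. Moreover $x'\cap(r\cup t_\alpha)=(p\cap r)\cup y$ is $\alpha$-good. Thus $f(x')\in W\setminus F(t_\alpha)$. ∎

**Lemma 3.3 (Many choices).** *Suppose that $\kappa=\nu^+$, and let $\alpha_0<\kappa$. There are sets $H_\xi$, indexed by the functions $\xi:\mu_\beta\to\nu$ and all contained in one bounded subset of $\kappa\setminus\alpha_0$, such that:*

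1. *$H_\xi$ has order type $\rho_\beta\cdot\mu_\beta$, and $t[H_\xi]\in\mathcal J_\beta$;*
2. *each $W\in\mathcal O_\beta$ is cut by $t[H_\xi]$ for all but finitely many $\xi$.*

*Proof.* Write $\tau=\mu_\beta$ and $\rho=\rho_\beta$. Choose $\beta$-blocks $D_\zeta\subseteq\kappa\setminus\alpha_0$ of order type $\rho$, for $\zeta<\nu\cdot\tau\cdot\tau$, each lying above its predecessors. Their union is bounded in $\kappa$. For $l<n$, the ordinal
$$\delta^l=\sup\Big\{t_\alpha(l):\alpha\in\bigcup_\zeta D_\zeta\Big\}$$
is less than $I$ and has cofinality $\tau$.

Divide the blocks into $\tau$ consecutive *rows*, each of length $\nu\cdot\tau$. The points $t_\alpha(l)$ coming from one row are bounded in $\delta^l$, so they meet fewer than $\tau$ of the $\delta^l$-cells. The row has cofinality $\tau$, so these points eventually lie in a single cell.

We can therefore keep $\nu$ blocks in each row so that, for each $l$, their points $t_\alpha(l)$ lie in one $\delta^l$-cell. Passing to a cofinal set of rows, we may assume that for each $l$ different rows use different cells. Relabel the remaining blocks as $D_{\iota,\gamma}$, where $\iota<\tau$ numbers the rows in increasing order and $\gamma<\nu$.

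Let $(a_\iota)_{\iota<\tau}$ list the finite subsets of $\tau$, each cofinally often. For each $\iota$, fix an injection $e_\iota$ from the set of functions $a_\iota\to\nu$ into $\nu$. Put
$$H_\xi=\bigcup_{\iota<\tau}D_{\iota,\,e_\iota(\xi\restriction a_\iota)}.$$
Then $t[H_\xi]$ is a union of $n$ sets that are $\beta$-thin, so assertion 1 holds.

Fix $W\in\mathcal O_\beta$, and write $J(W,\beta)=T_1\cup\dots\cup T_b$ with each $T_j$ $\beta$-thin. We claim that, for all sufficiently large $\iota$ and all $j$ and $l$,
$$\operatorname{otp}\Big\{\alpha\in\bigcup_{\gamma<\nu}D_{\iota,\gamma}:t_\alpha(l)\in T_j\Big\}\le\rho.\tag{5}$$
Let $\delta$ witness that $T_j$ is thin. If $\delta<\delta^l$, the set in (5) is eventually empty. If $\delta=\delta^l$, then (5) holds because each row uses one cell. If $\delta>\delta^l$, then fewer than $\tau$ of the $\delta$-cells meet $\delta^l$. So a final segment of $\delta^l$ lies in one $\delta$-cell, and (5) again holds eventually.

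Suppose that $t[D_{\iota,\gamma}]$ does not cut $W$. By Lemma 3.2 and the indecomposability of $\rho$, there are $j$ and $l$ such that $\{\alpha\in D_{\iota,\gamma}:t_\alpha(l)\in T_j\}$ has order type $\rho$. In a row satisfying (5), each pair $(j,l)$ can do this for at most one block. So in every sufficiently late row, at most $nb$ blocks fail to cut $W$.

Any $nb+1$ distinct functions $\xi$ select distinct blocks in cofinally many rows. Hence $t[H_\xi]$ cuts $W$ for at least one of them. This proves assertion 2. ∎

## 4. The ccc example

Let $\lambda=\omega$, so that $I=\mathfrak c$ and there is one colour. For $S\in\mathcal J_0$ and a sequence $\bar s=(s_k)_{k<\omega}$ of finite subsets of $I$, put
$$K(S,\bar s)=\{x\subseteq I:x\cap S=\emptyset\text{ and }|x\cap s_k|\le k\text{ for all }k\}.$$
This set is admissible, with $N(E,m)=S\cup\bigcup_{k<m}s_k$. There are $\mathfrak c$ pairs $(S,\bar s)$. List the corresponding sets as $(K_i)_{i\in I}$, using each pair $\mathfrak c$ times, and define $X$ by (2). By Lemma 2.1, $X$ is ccc.

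Let $K$ be one of the listed sets, and let $p\in X\cap K$ be finite. The sets $K$ and $K_j$, for $j\in p$, depend on only countably many coordinates. So $p\cup\{i\}\in X$ for all but countably many $i$ with $K_i=K$. Every member of $X$ containing such an $i$ lies in $K$. Therefore:

> **(∗)** If $p\in X\cap K$ is finite and $U$ is a neighbourhood of $p$, then $U\cap K$ has nonempty interior in $X$.

Taking $K=\mathcal P(I)$ in this argument shows that no finite point is isolated. Thus $X$ is crowded.

Let $f:X\to Y$ be pseudo-open, with $Y$ crowded.

**Step 1: $\pi(Y)>\omega$.** Let $X^{[k]}=\{x\in X:|x|\le k\}$ and $X^{[-1]}=\emptyset$. We show by induction that the closed set $f[X^{[k]}]$ is nowhere dense. Otherwise it contains a nonempty open $W$ whose closure misses $f[X^{[k-1]}]$. The compact set $X^{[k]}\cap f^{-1}[\overline W]$ consists of sets of size exactly $k$, so it is discrete and hence finite. Then $W$ is finite, which is impossible.

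Suppose that $\{W_k:k<\omega\}$ is a $\pi$-base of $Y$. Choose $v_k\in W_k\setminus f[X^{[k]}]$. By compactness of the fibre, there is a finite $s_k$ such that $|x\cap s_k|>k$ for all $x\in f^{-1}(v_k)$. Then $f[X\cap K(\emptyset,\bar s)]$ omits every $v_k$, so it has empty interior. This contradicts (∗) with $p=\emptyset$.

**Step 2: $\pi(Y)\ge\mathfrak c$.** By Step 1 and Lemma 3.1 there is an $\omega_1$-system, with domain $V$. Choose a finite $p\in f^{-1}[V]$, and $\alpha_0$ such that $t_\alpha\cap p=\emptyset$ for $\alpha\ge\alpha_0$. Lemma 3.3 gives sets $H_\xi$ for $\xi:\omega\to\omega$.

Apply (∗) with $S=t[H_\xi]$ and all $s_k$ empty. It shows that $V\cap F(t[H_\xi])$ has nonempty interior. So in any $\pi$-base of $Y$ there is, for each $\xi$, a member $W\subseteq V$ that is not cut by $t[H_\xi]$. Since $Y_0=Y$, we have $W\in\mathcal O_0$. By Lemma 3.3, each $W$ serves for only finitely many $\xi$. Hence the $\pi$-base has at least $\mathfrak c$ members.

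This proves Theorem 1 for $\lambda=\omega$. The same space works whenever $2^\lambda=\mathfrak c$. ∎

## 5. Uncountable cellularity

In Sections 5 and 6 we assume that $2^\lambda>\mathfrak c$. In particular $\lambda>\omega$.

### The space

Call $A\subseteq\lambda$ *null* if $|\{\beta\in A:\mu_\beta\ge\chi\}|<\lambda$ for some infinite regular $\chi<\lambda$. The null sets form an ideal containing all sets of size less than $\lambda$. By the choice of the $\mu_\beta$, the complement of a null set is unbounded in $\lambda$.

A *rule* $R$ assigns to each nonempty finite $E\subseteq\lambda$ a set $R(E)\in\mathcal J_{\max E}$, in such a way that
$$\operatorname{supp}_R(k)=\bigcup\{E:k\in R(E)\}$$
is null for every $k\in I$. When we define a rule, unspecified values are empty.

There are $2^\lambda$ rules. List all pairs consisting of a rule and a colour as $(R_i,\operatorname{col}(i))_{i\in I}$, each pair occurring $2^\lambda$ times. For a rule $R$ put
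$$K_R=\{x\subseteq I:x\cap R(E)=\emptyset\text{ for every nonempty finite }E\subseteq\operatorname{col}[x]\}.$$
This set is admissible, with $N(E,m)=\bigcup_{\emptyset\ne E'\subseteq E}R(E')$. Define $X$ by (2), with $K_i=K_{R_i}$. Then $c(X)\le\lambda$ by Lemma 2.1.

For infinite regular $\chi<\lambda$, call a basic clopen set *$\chi$-high* if $\mu_\beta\ge\chi$ for all but finitely many of the colours $\beta$ that occur in its members. Every basic clopen set is $\omega$-high.

**Lemma 5.1.** *The space $X$ is crowded. Moreover, let $p\in X$ be finite and let $U$ be a neighbourhood of $p$.*

1. *If $R$ is a rule and $p\in K_R$, then $U\cap K_R$ has nonempty interior.*
2. *If $M\subseteq I\setminus p$ and $|M|<\lambda$, then $\{x\in U:x\cap M=\emptyset\}$ has nonempty interior.*
3. *For each infinite regular $\chi<\lambda$, $U$ contains a $\chi$-high basic clopen set.*

*Proof.* For part 1, take $[p,u]\subseteq U$ and let $\mathcal R=\{R\}\cup\{R_j:j\in p\}$. Let $\beta$ be any colour outside the null set
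$$\bigcup\{\operatorname{supp}_{R'}(k):k\in p,\ R'\in\mathcal R\}.$$
Choose $i$ with $(R_i,\operatorname{col}(i))=(R,\beta)$, outside $p\cup u$ and outside all values of the rules in $\mathcal R$. This excludes at most $\lambda$ candidates.

Let $R'\in\mathcal R$ and let $E\subseteq\operatorname{col}[p]\cup\{\beta\}$ be nonempty. If $\beta\in E$, then $p\cap R'(E)=\emptyset$ by the choice of $\beta$. If $\beta\notin E$, the same holds because $p\in K_{R'}$. Hence $p\cup\{i\}\in X$, and $[p\cup\{i\},u]\subseteq U\cap K_R$. Applied to the empty rule, this also shows that $X$ is crowded.

For part 2, choose $\beta\ge\operatorname{otp}M$ outside all the sets $\operatorname{supp}_{R_j}(k)$ with $j,k\in p$. Let $R(\{\beta\})=M$, which is a rule by (J1). Apply the preceding construction with this $R$ and this $\beta$. Every member of $[p\cup\{i\},u]$ then misses $M$.

For part 3, we may extend $p$ and assume that it has an element $k$. Put $R(\{\beta\})=\{k\}$ for all $\beta\notin\operatorname{col}[p]$ with $\mu_\beta<\chi$. This is a rule, and $p\in K_R$. The set $[p\cup\{i\},u]$ from part 1 is $\chi$-high. ∎

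For the rest of this section, $C=[p_0,u_0]$ and $f:C\to Y$ is a pseudo-open map onto a crowded space. We keep the notation of Section 3. We also use the closed sets
$$C^{[m]}=\{x\in C:|\operatorname{col}[x]|\le m\},\qquad Y^{[m]}=f[C^{[m]}].$$

### The image needs unboundedly many colours

**Lemma 5.2.** *The sets $Y_\beta$, for $\beta<\lambda$, and $Y^{[m]}$, for $m<\omega$, are nowhere dense.*

*Proof.* We first show that every nonempty open $W\subseteq Y$ contains $\lambda$ disjoint nonempty open sets. Take $[p,u]\subseteq f^{-1}[W]$. We choose open sets $W_\alpha$ and finite sets $s_\alpha$, with $u\subseteq s_\alpha\subseteq I\setminus p$, by recursion on $\alpha<\lambda$.

By Lemma 5.1(2), the image of
$$\Big\{x\in[p,u]:x\cap\bigcup_{\gamma<\alpha}s_\gamma=\emptyset\Big\}$$
has nonempty interior. Choose a nonempty open $W_\alpha$ inside this image with $f(p)\notin\overline{W_\alpha}$. Then choose $s_\alpha$ so that the image of $[p,s_\alpha]$ misses $W_\alpha$. The sets $W_\alpha$ are pairwise disjoint.

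By Lemma 2.1, $c(Y_\beta)\le|\sigma_\beta|<\lambda$. So the closed set $Y_\beta$ has empty interior.

For $Y^{[m]}$ use induction, with $Y^{[-1]}=\emptyset$. Suppose that $Y^{[m]}$ contains a nonempty open $W$. We may assume that $\overline W$ misses $Y^{[m-1]}$. Every member of the compact set $C^{[m]}\cap f^{-1}[\overline W]$ has exactly $m$ colours, so $x\mapsto\operatorname{col}[x]$ is locally constant on this set. The set is therefore contained in some $X_\beta$. This gives $W\subseteq Y_\beta$, a contradiction. ∎

**Lemma 5.3.** $\pi(Y)>\lambda$.

*Proof.* Suppose that $\{W_\gamma:\gamma<\lambda\}$ is a $\pi$-base. For any colour $b$ there is a point in $W_\gamma\setminus Y_b$. By compactness of its fibre, some finite set $s_\gamma$, all of whose colours exceed $b$, cuts $W_\gamma$.

Choose the $s_\gamma$ recursively, with colours above $\gamma$ and above those of $p_0$. If $\lambda$ is a successor, also take their colours above those of all earlier $s_{\gamma'}$. Put $S=\bigcup_\gamma s_\gamma$ and
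$$R(\{\beta\})=\{k\in S:\operatorname{col}(k)=\beta\}.$$
This set is finite if $\lambda$ is a successor, and has size less than $\mu_\beta$ otherwise. By (J1), $R$ is a rule.

Now $K_R=\{x:x\cap S=\emptyset\}$ contains $p_0$. By Lemma 5.1(1), $F(S)$ has nonempty interior. But $S$ cuts every $W_\gamma$, a contradiction. ∎

### Using all colours at once

An *array* is a family $(O_{\beta,m})_{\beta<\lambda,\,m<\omega}$ of pairwise disjoint subsets of $I$ such that
$$\bigcup_{\beta'\le\beta,\ m'\le m}O_{\beta',m'}\in\mathcal J_\beta\qquad\text{for all }\beta,m.$$

**Lemma 5.4.** *To every nonempty open $W\subseteq Y$ and every $m<\omega$ one can assign*

* *an unbounded set $B(W,m)\subseteq\lambda$ of colours that occur in members of $C$, and*
* *for each $\beta\in B(W,m)$, an open set $W_{\beta,m}\subseteq W$ that meets $Y_\beta$,*

*so that the following holds. Let $(O_{\beta,m})$ be an array, and let $p\in C$ be finite and disjoint from all its entries. Then every neighbourhood of $f(p)$ contains a nonempty open set $G$ such that*
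$$O_{\beta,m}\text{ does not cut }W_{\beta,m}$$
*whenever $W\subseteq G$ is nonempty and open, $m<\omega$, and $\beta\in B(W,m)$.*

*Proof.* Let $Y_{<\beta}=f[\{x\in C:\operatorname{col}[x]\subseteq\beta\}]$. Call an open set $U\subseteq Y$ *$(\beta,m)$-special* if there is a finite $e\subseteq\lambda$ such that, for every $x\in f^{-1}[U]$, the set $\operatorname{col}[x]\cap e$ has more than $m$ elements and has maximum at least $\beta$. Open subsets of special sets are special.

Every point outside $Y_{<\beta}\cup Y^{[m]}$ has a $(\beta,m)$-special neighbourhood. Indeed, each member of its fibre contains a finite set with more than $m$ colours, one of which is at least $\beta$. By compactness, finitely many such sets suffice for the whole fibre. Since $f$ is closed, they suffice for the preimage of a neighbourhood.

Choose a maximal family $\mathcal U_{\beta,m}$ of $(\beta,m)$-special sets whose traces on $Y_\beta$ are nonempty and pairwise disjoint. It has size at most $|\sigma_\beta|$. Choose a witness $e$ for each member of each $\mathcal U_{\beta,m}$. For fixed $\beta$, let $A_\beta$ be the union of these witnesses over all $m$. Then $|A_\beta|<\lambda$.

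Let $B(W,m)$ be the set of $\beta$ such that $W\cap U\cap Y_\beta\ne\emptyset$ for some $U\in\mathcal U_{\beta,m}$. Choose such a $U$ and put $W_{\beta,m}=W\cap U$. A member of $C\cap X_\beta$ that is mapped into $U$ has an element of colour $\beta$. So $\beta$ occurs in a member of $C$.

To see that $B(W,m)$ is unbounded, fix $\gamma<\lambda$. By Lemma 5.2, the open set $W'=W\setminus(Y_\gamma\cup Y^{[m]})$ is nonempty. Since finite sets are dense in $C$, there is a least $\beta$ such that $W'$ meets $Y_\beta$, and $\beta>\gamma$. Finite sets are also dense in $\{x\in C:\operatorname{col}[x]\subseteq\beta\}$, so minimality gives $W'\cap Y_{<\beta}=\emptyset$. Thus $W'$ contains a $(\beta,m)$-special set meeting $Y_\beta$. By maximality of $\mathcal U_{\beta,m}$, we get $\beta\in B(W,m)$.

Given an array, define
$$R(E)=\bigcup\{O_{\beta,m}:\beta\le\max E,\ m<|E|,\ E\subseteq A_\beta\}.$$
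Then $R(E)\in\mathcal J_{\max E}$. Each $\operatorname{supp}_R(k)$ is contained in a single $A_\beta$, because the entries are disjoint. So $R$ is a rule, and $p\in K_R$. By Lemma 5.1(1), every neighbourhood of $f(p)$ contains a nonempty open $G\subseteq f[C\cap K_R]$.

Let $W\subseteq G$ and $\beta\in B(W,m)$. Each point of $W_{\beta,m}$ is $f(x)$ for some $x\in C\cap K_R$. By the choice of $A_\beta$, there is a finite $E\subseteq\operatorname{col}[x]\cap A_\beta$ with $|E|>m$ and $\max E\ge\beta$. Hence $x\cap O_{\beta,m}=\emptyset$. This shows that $W_{\beta,m}\subseteq F(O_{\beta,m})$. ∎

**Lemma 5.5.** *Suppose that $C$ is $\chi$-high and that $\nu$ is a cardinal with $\lambda\le\nu<w(Y)$.*

1. *$\pi(Y)\ge\nu^\chi$.*
2. *If $\nu^{\mu_\beta}\ge2^{|\beta|}$ for every $\beta$ with $\mu_\beta\ge\chi$, then $\pi(Y)\ge2^\lambda$.*

*Proof.* Fix a $\pi$-base $\mathcal W$ of size $\pi(Y)$. By Lemma 3.1 there is a $\nu^+$-system, with domain $V$. Fix a finite $p\in f^{-1}[V]$, and let
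$$L=\{\beta<\lambda:\beta\ge\max\operatorname{col}[t_0]\text{ and }\mu_\beta\ge\chi\}.$$
For each $\beta\in L$ in turn, apply Lemma 3.3 to obtain sets $H_{\beta,\xi}$ for $\xi:\mu_\beta\to\nu$. Choose them above all the sets obtained for smaller $\beta$, and above all $\alpha$ with $t_\alpha\cap p\ne\emptyset$.

Let $W\in\mathcal W$ be contained in $V$. Since $C$ is $\chi$-high, $B(W,0)\cap L$ is unbounded in $\lambda$. For $\beta$ in this set,
$$\Phi(W,\beta)=\{\xi:t[H_{\beta,\xi}]\text{ does not cut }W_{\beta,0}\}$$
is finite.

Consider any sequence $(\xi_\beta)_{\beta\in L}$ with $\xi_\beta:\mu_\beta\to\nu$. Put $O_{\beta,0}=t[H_{\beta,\xi_\beta}]$ for $\beta\in L$, and let all other entries be empty. The union of the sets $H_{\gamma,\xi_\gamma}$ with $\gamma\in L\cap\beta$ has order type at most $\sum_{\gamma<\beta}\rho_\gamma\cdot\mu_\gamma\le\rho_\beta$. By (J1) and Lemma 3.3(1), we have an array. Lemma 5.4 now gives $W\in\mathcal W$, contained in $V$, such that
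$$\xi_\beta\in\Phi(W,\beta)\qquad\text{for all }\beta\in B(W,0)\cap L.\tag{6}$$

For part 1, fix injections $e_\beta:{}^\chi\nu\to{}^{\mu_\beta}\nu$. To each $z:\chi\to\nu$ associate the sequence $\xi_\beta=e_\beta(z)$. A given $W$ satisfies (6) for only finitely many $z$. Hence $|\mathcal W|\ge\nu^\chi$.

For part 2, fix injections $e_\beta:{}^\beta2\to{}^{\mu_\beta}\nu$. To each $z:\lambda\to2$ associate the sequence $\xi_\beta=e_\beta(z\restriction\beta)$. The functions $z$ for which a given $W$ satisfies (6) have only finitely many restrictions to $\beta$, for unboundedly many $\beta$. If $\operatorname{cf}\lambda=\omega$, there are therefore at most $\mathfrak c$ such functions. If $\operatorname{cf}\lambda>\omega$, there are finitely many, since countably many distinct functions have distinct restrictions to all large $\beta$. Thus $2^\lambda\le\max(|\mathcal W|,\mathfrak c)$. Since $2^\lambda>\mathfrak c$, the result follows. ∎

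**Proof of Theorem 1 when $\lambda$ is not the successor of a singular cardinal.** Take $C=X$. By Lemma 5.3, $w(Y)>\lambda$. In the present cases $\mu_\beta\ge|\beta|$ for every $\beta$. So Lemma 5.5(2) applies with $\nu=\lambda$ and $\chi=\omega$. ∎

## 6. Successors of singular cardinals

Let $\lambda=\mu^+$ with $\mu$ singular. We keep the setting of Section 5 and need one more diagonalization.

We use the Milner–Rado theorem [MR] in the following form: every set of ordinals of size at most $\lambda$ is the union of an increasing $\omega$-sequence of sets, each of order type less than $\lambda^{(\omega)}$.

**Lemma 6.1.** *Let $\theta>\lambda$ be a limit cardinal with $\operatorname{cf}\theta\le\lambda$. If every nonempty open subset of $Y$ has weight at least $\theta$, then $\pi(Y)>\theta$.*

*Proof.* Suppose not. Then $Y$ has a $\pi$-base $\bigcup_{j<\lambda}\mathcal V_j$ with $|\mathcal V_j|<\kappa_j$, where each $\kappa_j$ is regular and $\lambda<\kappa_j<\theta$.

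*Choosing systems.* For each $j$, take a maximal family of $\kappa_j$-systems with pairwise disjoint domains. It has at most $\lambda$ members. By Lemma 3.1, the union of its domains is dense.

Enumerate all these systems, each tagged with its $j$, by $a<\lambda$. Write $V^a$, $\kappa^a$ and $(t^a_\alpha)$ for the data of system $a$. Let $\mathcal W_a$ consist of the nonempty intersections of $V^a$ with members of the corresponding $\mathcal V_j$. Then $|\mathcal W_a|<\kappa^a$, and $\bigcup_a\mathcal W_a$ is a $\pi$-base.

*Controlling order types.* Put $\delta_{a,l}=\sup_\alpha t^a_\alpha(l)$, and let $\Delta$ be the set of all these ordinals. Then $|\Delta|\le\lambda$, and every $\delta\in\Delta$ has cofinality greater than $\lambda$. So $\delta^-=\sup(\Delta\cap\delta)$ is less than $\delta$. The intervals $(\delta^-,\delta)$ are pairwise disjoint.

Write $\Delta=\bigcup_m\Delta_m$ as in the Milner–Rado theorem. For each $m$, fix a positive integer $d_m$ and an order embedding $e_m$ of $\Delta_m$ into the lexicographically ordered $d_m$-tuples from $\lambda$. Choose $m(a)$ so that all $\delta_{a,l}$ lie in $\Delta_{m(a)}$.

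Let $\Gamma\subseteq\lambda$ be a club of ordinals $\gamma>\mu^{(\omega)}\cdot\omega$ such that, for every $a<\gamma$:

* all colours of $t^a_0$ are below $\gamma$;
* all entries of $e_m(\delta_{a,l})$ are below $\gamma$, whenever $\delta_{a,l}\in\Delta_m$.

For $\beta<\lambda$, let $\widehat\beta$ be the largest member of $\Gamma\cup\{0\}$ that is at most $\beta$. Then
$$\operatorname{otp}\{\delta_{a,l}:a<\widehat\beta,\ m(a)\le m,\ l<|t^a_0|\}\le\beta^{(d_m)}.\tag{7}$$

*Choosing blocks.* Go through the pairs $(\beta,a)$ with $a<\widehat\beta$ in lexicographic order. Using Lemma 3.2 with $\sigma=\mu$, choose a $\beta$-block $D_{\beta,a}$ of system $a$, of order type $\mu^{(\omega)}$. Require that every $\alpha\in D_{\beta,a}$ satisfies the following.

* For each $l$, the point $t^a_\alpha(l)$ exceeds $\delta_{a,l}^-$. It also exceeds every point below $\delta_{a,l}$ that belongs to an earlier set $t^{a'}[D_{\beta',a'}]$.
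* The set $t^a_\alpha$ misses $p_0$. It also misses $J(W_{\beta,m(a)},\beta)$, computed for system $a$, for every $W\in\mathcal W_a$ with $\beta\in B(W,m(a))$.

These requirements exclude fewer than $\kappa^a$ ordinals $\alpha$, so the choice is possible. By Lemma 3.2,
$$t^a[D_{\beta,a}]\text{ cuts }W_{\beta,m(a)}\quad\text{whenever }W\in\mathcal W_a\text{ and }\beta\in B(W,m(a)).\tag{8}$$

*The array.* Put
$$O_{\beta,m}=\bigcup\{t^a[D_{\beta,a}]:a<\widehat\beta,\ m(a)=m\}.$$
These sets are pairwise disjoint and miss $p_0$. Consider $O=\bigcup_{\beta'\le\beta,\,m'\le m}O_{\beta',m'}$. It is empty unless $\beta\ge\min\Gamma$, so assume that $\beta\ge\min\Gamma$.

The set $O$ is covered by the intervals $(\delta^-,\delta)$ with $\delta$ in the set in (7). To one such interval, each pair $(\beta',a)$ contributes a set of order type at most $\mu^{(\omega)}\cdot\omega\le\beta$, lying above all earlier contributions. The relevant pairs have order type at most $\beta\cdot(\beta+1)$. Hence
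$$\operatorname{otp}O\le\beta\cdot\beta\cdot(\beta+1)\cdot\beta^{(d_m)}<\sigma_\beta^{(\omega)}=\rho_\beta.$$
By (J1), $(O_{\beta,m})$ is an array.

Take $G$ from Lemma 5.4, with $p=p_0$. It contains some $W\in\mathcal W_a$. Choose $\beta\in B(W,m(a))$ with $\widehat\beta>a$. By (8), $O_{\beta,m(a)}$ cuts $W_{\beta,m(a)}$. This contradicts the choice of $G$. ∎

**Completion of the proof of Theorem 1.** Let $f:X\to Y$ be pseudo-open, with $Y$ crowded. For every basic clopen $C\subseteq X$, the set $f[C]$ is regular closed in $Y$. So it is crowded, and $\pi(f[C])\le\pi(Y)$. The restriction $f:C\to f[C]$ is pseudo-open, so the preceding lemmas apply to it.

Put $\theta=2^{<\mu}$, and recall that $\theta^{\operatorname{cf}\mu}=2^\mu$.

*Case 1: $\theta\le\lambda^\chi$ for some infinite regular $\chi<\mu$.* We may assume that $\chi\ge\operatorname{cf}\mu$. Then $\lambda^\chi\ge2^\mu\ge2^{|\beta|}$ for all $\beta<\lambda$. By Lemma 5.1(3), choose a $\chi$-high set $C$. Lemmas 5.3 and 5.5(2), with $\nu=\lambda$, give $\pi(Y)\ge\pi(f[C])\ge2^\lambda$.

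*Case 2: $\theta>\lambda^\chi$ for all infinite regular $\chi<\mu$.* Then $\theta>\lambda$, and the supremum $\theta=\sup_{\chi<\mu}2^\chi$ is not attained. So $\theta$ is a limit cardinal of cofinality $\operatorname{cf}\mu$.

For each such $\chi$, every nonempty open subset of $Y$ contains $f[C]$ for some $\chi$-high $C$. By Lemmas 5.3 and 5.5(1), $w(f[C])\ge\lambda^\chi\ge2^\chi$. So every nonempty open subset of $Y$ has weight at least $\theta$. Lemma 6.1 gives $w(Y)>\theta$.

Finally, $\theta^{\mu_\beta}\ge\theta^{\operatorname{cf}\mu}=2^\mu$ for every $\beta$. Lemma 5.5(2), with $C=X$, $\nu=\theta$ and $\chi=\omega$, gives $\pi(Y)\ge2^\lambda$. ∎

## 7. Proof of Theorem 2

The upper bound is (1).

For the lower bound, let $Z=\prod_{\alpha<\kappa}A_\alpha$, where $A_\alpha$ is the one-point compactification of a discrete space of size $|\omega+\alpha|$. The space $Z$ is compact and crowded, and it has disjoint open families of every size below $\kappa$. Its finite subproducts have density less than $\kappa$, so the $\Delta$-system lemma gives $\widehat c(Z)=\kappa$.

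Given an infinite $\lambda<\kappa$, let $X$ be the space from Theorem 1. Then $\widehat c(X\oplus Z)=\kappa$. If $f$ is a pseudo-open map of $X\oplus Z$ onto a crowded space, then $f[X]$ is a crowded pseudo-open image of $X$. Hence $\operatorname{po}(X\oplus Z)\ge2^\lambda$. This proves the formula for the supremum and the assertion about attainment.

Now let $\kappa$ be weakly compact, and let $X$ be crowded and Tychonov with $\widehat c(X)\le\kappa$. We show that $\operatorname{po}(X)<\kappa$, using the standard reflection argument for $\kappa$-cc posets (compare [CL]). Compositions of pseudo-open maps are pseudo-open, so by (1) we may assume that $X\subseteq[0,1]^\kappa$.

Let $P\subseteq V_\kappa$ be the set of finite partial functions from $\kappa$ to rational open intervals whose associated basic open set meets $X$. Write $p\perp q$ if the two associated sets have disjoint traces on $X$. Every antichain of $P$ belongs to $V_\kappa$. By $\Pi^1_1$-indescribability, there is an uncountable limit ordinal $\delta<\kappa$ such that
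$$(V_\delta,\in,P\cap V_\delta,\perp)\prec(V_\kappa,\in,P,\perp)$$
and every antichain of $P\cap V_\delta$ belongs to $V_\delta$.

Let $Y$ be the projection of $X$ to $[0,1]^\delta$. Since $X$ is crowded, each member of $P$ is compatible with two mutually incompatible members. By elementarity the same holds in $P\cap V_\delta$, so $Y$ is crowded.

Any dense open subset of $Y$ contains the traces of the basic sets coded by some maximal antichain of $P\cap V_\delta$. That antichain belongs to $V_\delta$, so by elementarity it is maximal in $P$. Thus preimages of dense open sets are dense, and the projection is pseudo-open. Hence $\operatorname{po}(X)\le|\delta|<\kappa=2^{<\kappa}$. ∎
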